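\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{maincor}{Corollary~\ref{discrete}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\HH{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Regular hyperbolic polygons with periodic outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the regular polygons in the hyperbolic plane for which all outer billiard orbits are periodic. They are the tiles of the quasi-regular tilings, together with one more $n$-gon for each odd $n\ge 7$. For every other regular polygon the non-periodic points have positive area. This solves, for regular polygons, a problem of Tabachnikov. The proof attaches to the polygon a rank $3$ quiver with real weights and shows that mutations keeping the quiver cyclic do not change the dynamics.
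\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The outer billiard map of a convex polygon $P$ acts on the exterior of $P$. From a point $x$ one draws the support line having $P$ on its left, and rotates $x$ by $\pi$ about the vertex lying on this line. In the Euclidean plane, all orbits about a lattice polygon are periodic~\cite{VS,GS}. This applies to regular $n$-gons with $n=3,4,6$. The regular pentagon has aperiodic orbits~\cite{T1}, and Belyi, Kanel-Belov, Rukhovich and Timorin~\cite{BKRT} proved the same for all $n\ne3,4,6$.

In the hyperbolic plane, Tabachnikov~\cite{T2} posed the problem of describing the polygons for which all orbits are periodic. Here the regular $n$-gons already form a continuous family for each $n$. Dogru and Tabachnikov~\cite{DT} showed that all orbits about a right-angled regular polygon are periodic, and that all orbits about a ``large'' polygon escape to infinity (see also~\cite{DO}). Dogru, Fischer and Munteanu~\cite{DFM} extended the first result to tiles of {\em quasi-regular tilings}, in which two regular $n$-gons and two regular $m$-gons alternate around each vertex. To our knowledge, the converse question was open for every $n$.

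We solve Tabachnikov's problem for all regular polygons. We make no claim about non-regular ones.

\begin{mainthm}
Let $P\subset\HH^2$ be a regular $n$-gon of circumradius $R$. The following are equivalent:
\begin{itemize}
\item[(1)] every non-singular outer billiard orbit about $P$ is periodic;
\item[(2)] the non-periodic points form a set of zero area;
\item[(3)] $\cosh R\,\sin(\pi/n)=\cos\theta$, where either
\begin{itemize}
\item[(a)] $\theta=\pi/m$ for an integer $m\ge3$ with $1/m+1/n<1/2$, or
\item[(b)] $\theta=2\pi/n$, and $n\ge7$ is odd.
\end{itemize}
\end{itemize}
\end{mainthm}

Geometrically, $2\theta$ is the angle of the regular $n$-gon whose sides have their midpoints at the vertices of $P$. Case~(a) gives the tiles of quasi-regular tilings. The polygons of case~(b) are not such tiles, and the argument of~\cite{DT,DFM} does not apply to them. Comparing the list with a theorem of Knapp~\cite{K}, we obtain the same answer as in the Euclidean plane.

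\begin{maincor}
All non-singular orbits about a regular polygon in $\HH^2$ are periodic if and only if the $\pi$-rotations about its vertices generate a discrete cocompact group.
\end{maincor}

Our main tool is mutation of rank $3$ quivers with real weights. We use the realization of mutations by reflections, due to Barot, Geiss and Zelevinsky~\cite{BGZ} and, for real weights, to Felikson and Tumarkin~\cite{FT}. We attach a dynamical system to every realization, and show that it is preserved by mutations as long as the quiver stays cyclic. For one particular quiver the system is the outer billiard. Each weight obtained in this way then carries dynamical information: a weight in $(0,2)$ gives a rotation, and a zero weight gives a barrier that orbits cannot cross. Requiring the rotations to have finite order leads to a trigonometric Diophantine equation, as in the classification of mutation-finite quivers in~\cite{FT}. Our equation was solved by Myerson~\cite{My}.

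\medskip
In Section~\ref{s-traj} we construct the dynamical system and prove its invariance. Section~\ref{s-weights} reads the dynamics off the weights. In Section~\ref{s-nec} we exclude the polygons that are not on the list, and in Section~\ref{s-suf} we prove periodicity for the listed ones.

\section{Outer billiards via reflections}
\label{s-traj}

\subsection{Outer billiards}
Let $V$ be a quadratic space of signature $(2,1)$, and let $\HH^2$ be one sheet of the hyperboloid $\la x,x\ra=-1$. We write $a(x)$ for $\la a,x\ra$.

Let $P$ be a regular $n$-gon with center $O$ and vertices $v_k$, numbered counterclockwise modulo $n$. Let $r$ be the rotation about $O$ taking $v_k$ to $v_{k+1}$, and let $h_k$ be the $\pi$-rotation about $v_k$. Let $\lambda_k=r^k\lambda_0$ be a normal vector to the line $v_kv_{k+1}$ with $\lambda_k(O)<0$. The outer billiard map is
$$
T=h_k\quad\text{on}\quad D_k=\{x\in\HH^2\mid \lambda_{k-1}(x)>0>\lambda_k(x)\}.
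$$
Since $h_k$ changes the signs of $\lambda_{k-1}$ and $\lambda_k$, we have $T^{-1}=h_k$ on the set $\{\lambda_{k-1}<0<\lambda_k\}$.

A point $x$ is {\em non-singular} if $T^jx$ is defined for all $j\in\Z$. Its {\em itinerary} is a sequence of integers $(k_j)$ with $T^jx\in D_{k_j}$ and $0<k_{j+1}-k_j<n$.

\subsection{Seeds}
A {\em seed} is a basis $\Sigma=(e_1,e_2,e_3)$ of $V$ with $\la e_k,e_k\ra=2$. It defines reflections $s_k(x)=x-e_k(x)e_k$, which generate a group $\Gamma$ of isometries of $\HH^2$. For $\{i,j,k\}=\{1,2,3\}$ define the {\em weights} $t_k$ and the {\em labels} $a_k$ by
$$
t_k=\la e_i,e_j\ra,\qquad a_k=\tfrac12(t_ie_i+t_je_j-t_ke_k).
$$
Put
$$
t_k'=t_it_j-t_k,\qquad a_k'=-s_ka_k,\qquad C=t_1^2+t_2^2+t_3^2-t_1t_2t_3 .
$$
Direct computation gives $\la a_i,e_k\ra=t_k$ and $\la a_k,e_k\ra=t_k'$. Hence
\begin{equation}
\label{labels}
a_i+a_j=t_ke_k,\qquad a_k+a_k'=t_k'e_k,\qquad -s_ka_i=a_j .
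\end{equation}
Also $a_i-a_j=t_je_j-t_ie_i$, so
\begin{equation}
\label{norm}
\la a_i-a_j,a_i-a_j\ra=2(C-t_k^2).
\end{equation}

\begin{remark}
A seed with positive weights is a realization by reflections of the cyclic quiver $(t_1,t_2,t_3)$ in the sense of~\cite{FT}. Replacing $t_k$ by $t_k'$ is a quiver mutation, and it preserves the {\em Markov constant} $C$ of~\cite{BBH}.
\end{remark}

\subsection{Construction}

\subsubsection{Labeled triangles.}
A {\em labeled triangle} $\Delta$ is a triangle in $\R^2$ of area $1/2$ with numbered vertices in $\Z^2$, together with a seed $\Sigma$. Vertex $k$ carries the label $a_k$. The opposite side, called side $k$, carries the vector $e_k$ and the weight $t_k$.

To {\em cross} side $k$, we rotate the triangle by $\pi$ about the midpoint of this side and apply $-s_k$ to the seed. By~\eqref{labels}, the common side keeps its vector and the labels of its ends. Labeled triangles obtained from $\Delta$ by sequences of crossings are called {\em copies} of $\Delta$. Different copies may lie over the same triangle. The seed of a copy is $\pm g\Sigma$ with $g\in\Gamma$, and the sign is $+$ exactly when the triangle is a translate of the original one.

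\subsubsection{Trajectories.}
All labels of copies lie in $\pm\Gamma a_1$. Call $x\in\HH^2$ {\em generic} if it is orthogonal to no vector of $\Gamma a_1$. Almost every point is generic. A side of a copy is {\em active} for $x$ if the labels of its ends have opposite signs at $x$. For generic $x$, every copy has either no active sides or two.

\begin{definition}
A {\em trajectory} of $\Delta$ consists of a generic point $x$ and a bi-infinite chain of copies, each of which is entered through one of its active sides and left through the other. Its {\em curve} joins the midpoints of the crossed sides, and is oriented so that the positive labels are on the left. Its {\em states} are the points $g^{-1}x$, where $\pm g\Sigma$ runs over the seeds of the chain.

A trajectory is {\em periodic} if it has finitely many states. We call $\Delta$ {\em periodic} if the states of its non-periodic trajectories form a set of zero area.
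\end{definition}

Side $k$ of a copy is active for $x$ if and only if side $k$ of $\Delta$ is active for the corresponding state $y$. Crossing this side replaces $y$ by $s_ky$.

\subsubsection{Mutation.}
The triangle $\Delta$ and its neighbor across side $3$ form a parallelogram with labels $a_1,a_3,a_2,a_3'$ in cyclic order. Cut it along the other diagonal. The seed $(-s_3e_1,e_2,e_3)$ has weights $(t_1,t_2,t_3')$, and
$$
a_1+a_3'=t_1(-s_3e_1),\qquad a_1+a_3=t_2e_2,\qquad a_3+a_3'=t_3'e_3 .
$$
So the labels of this seed are $a_1,a_3,a_3'$, and it turns the corresponding half of the parallelogram into a labeled triangle $\mu_3\Delta$. The other half is the neighbor of $\mu_3\Delta$ across the new diagonal. The four sides of the parallelogram keep their vectors and weights. The group $\Gamma$ and the set of generic points do not change. Mutations $\mu_1$ and $\mu_2$ are defined in the same way.

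\begin{prop}
\label{flip}
Suppose that $t_k\ge0$ and $t_k'\ge0$. Then the trajectories of $\Delta$ and of $\mu_k\Delta$ are in bijection, and corresponding curves pass through the same sequence of parallelograms in the same direction. Moreover, $\Delta$ is periodic if and only if $\mu_k\Delta$ is.
\end{prop}

\begin{proof}
Let $k=3$. Suppose that $a_1,a_2$ have one sign at a generic point $x$ and $a_3,a_3'$ have the other. Then~\eqref{labels} gives $t_3t_3'\,e_3(x)^2<0$, which is impossible. Hence the parallelogram, as well as each of its copies, has at most two active sides.

A trajectory entering a parallelogram through one active side must leave it through the other, whichever diagonal is drawn. The labels of the next parallelogram do not depend on the diagonal either. This gives the bijection. Every state of a trajectory is either a state of the corresponding trajectory or the image of one under $s_3$, which proves the last claim.
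\end{proof}

\begin{remark}
The labels are, up to scale, points of the de Sitter plane, and a trajectory can be viewed as a geodesic on a de Sitter torus with one singular point. Such tori are studied by Mion-Mouton~\cite{MM}. We will not need this point of view.
\end{remark}

\subsection{The seed of a regular polygon}
Let $s_1$ be the reflection in the line $Ov_0$, let $s_2$ be the reflection in the perpendicular to $Ov_0$ at $v_0$, and let $s_3$ be the reflection in the perpendicular bisector of $v_{-1}v_0$. Then
$$
s_1s_2=h_0,\qquad s_3s_1=r^{-1},\qquad s_3s_2=r^{-1}h_0 .
$$
Choose the signs of the vectors $e_k$ so that
\begin{equation}
\label{initial}
t_1=2\cosh R\,\sin\frac\pi n,\qquad t_2=2\cos\frac\pi n,\qquad t_3=0 .
\end{equation}
The label $a_1=\frac12(t_2e_2-t_1e_1)$ is orthogonal to $v_0$ and to $e_3$, so it is normal to the line $v_{-1}v_0$. Rescaling the $\lambda_k$, and negating the seed if necessary, we get
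$$
a_1=\lambda_{-1},\qquad a_2=-\lambda_{-1},\qquad a_3=-s_1a_2=\lambda_0 .
$$
Let $\Delta_P$ be the labeled triangle with this seed and with vertices $1,2,3$ at $(-1,0)$, $(-1,-1)$, $(0,0)$. Its sides $1,2,3$ have directions $(1,1)$, $(1,0)$, $(0,1)$. Generic points outside $P$ are non-singular.

\begin{prop}
\label{billiard}
\begin{itemize}
\item[(a)] Up to lattice translations, the curves of $\Delta_P$ oriented from left to right are given by the itineraries $(k_j)$ of generic points outside $P$. The curve meets the horizontal line at height $j$ exactly once, between $(k_j-1,j)$ and $(k_j,j)$.
\item[(b)] If the non-periodic points of $T$ have zero area, then $\Delta_P$ is periodic.
\end{itemize}
\end{prop}

\begin{proof}
The vertical side is always active. Follow a trajectory from left to right, and let $y$ be its state in a translate of $\Delta_P$. There are two possibilities.
\begin{itemize}
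\item[-] If $\lambda_{-1}(y)\lambda_0(y)<0$, we cross sides $2$ and $3$. The triangle moves by $(1,1)$, and the state becomes $r^{-1}h_0y$.
\item[-] If $\lambda_{-1}(y)\lambda_0(y)>0$, we cross sides $1$ and $3$. The triangle moves by $(1,0)$, and the state becomes $r^{-1}y$.
\end{itemize}
Since $\lambda_{-1}(r^{-1}y)=\lambda_0(y)=-\lambda_{-1}(r^{-1}h_0y)$, both steps preserve the sign of $\lambda_{-1}$ at the state. This sign is positive exactly when the curve is oriented from left to right.

Suppose the sign is positive. No point has all $\lambda_k$ positive, so steps of the first kind occur with bounded gaps. They occur exactly when $y\in D_0$, and then $h_0y=Ty$. Starting from a state $x\in D_0$ in $\Delta_P$, we see by induction that the state in the triangle moved by $(k,j)$ is $r^{-k}T^jx$. The curve crosses the horizontal side of this triangle exactly when $k=k_j$. This proves~(a).

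If the sign is negative, then either $y\in P$ and the trajectory is periodic, or the same description holds with $T^{-1}$ in place of $T$. So a state of a non-periodic trajectory is always taken to a non-periodic point of $T$ by a symmetry of $P$. This proves~(b).
\end{proof}

\begin{definition}
A labeled triangle is {\em admissible} if it is obtained from $\Delta_P$ by a sequence of mutations during which all weights stay non-negative. The weight of a side of an admissible triangle is an {\em admissible weight}.
\end{definition}

\section{Dynamics governed by the weights}
\label{s-weights}

The role of a weight depends on how it compares with $0$, $2$ and $\sqrt C$.

\begin{lemma}
\label{weights}
Let $t$ be the weight of a side of a labeled triangle $\Delta$.
\begin{itemize}
\item[(a)] If $t=2\cos\varphi\in(0,2)$, then some curve of $\Delta$ stays in a strip parallel to this side. If in addition $\varphi\notin\pi\Q$, then $\Delta$ is not periodic.
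\item[(b)] If $2\le t<\sqrt C$, then $\Delta$ is not periodic.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=t_3$. In each case we find a non-empty open set $U\subset\HH^2$, invariant under $s_1$ and $s_2$, on which the sign of $a_3$ is opposite to the signs of $a_1$ and $a_2$. The trajectory of a generic $x\in U$ then crosses sides $1$ and $2$ alternately. So its curve runs parallel to side $3$, and its states include all the points $(s_1s_2)^jx$.

(a) The mirrors of $s_1$ and $s_2$ meet at a point $x_0$, where
$$
a_1(x_0)=a_2(x_0)=-a_3(x_0)=\tfrac12\,t\,e_3(x_0)\ne0 .
$$
Let $U$ be a small disc centered at $x_0$. It remains to note that $s_1s_2$ is a rotation by $\pm2\varphi$.

(b) Write $t=\mu+\mu^{-1}$ with $\mu\ge1$. The vectors $\xi=e_1-\mu e_2$ and $\xi'=\mu e_1-e_2$ are isotropic. They lie in the same half of the light cone, since either $\xi=\xi'$ or $\la\xi,\xi'\ra=\mu(4-t^2)<0$. Put $A=t_1-\mu t_2$ and $B=\mu t_1-t_2$. The values of $(a_1,a_2,a_3)$ at $\xi$ and $\xi'$ are
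$$
(-B/\mu,\,-\mu B,\,A)\qquad\text{and}\qquad(-\mu A,\,-A/\mu,\,B),
$$
and $AB=\mu(C-t^2)>0$.

If $t>2$, then $\xi$ and $\xi'$ are the ends of the common perpendicular to the two mirrors, and we let $U$ be a thin tubular neighborhood of this line. If $t=2$, then $\xi$ is the common end of the mirrors, and we let $U$ be a small horoball centered at $\xi$. The isometry $s_1s_2$ is hyperbolic or parabolic, so it has no periodic points in $\HH^2$.
\end{proof}

Suppose that a side has primitive direction $(p,q)$. The lattice lines parallel to it are the integer level lines of the function $\phi(k,j)=qk-pj$ on $\R^2$.

\begin{lemma}
\label{monotone}
Let a side of $\Delta$ have direction $(p,q)$ and weight $t$.
\begin{itemize}
\item[(a)] If $t=0$, then each curve of $\Delta$ crosses the lines $\phi\in\Z$ in one direction only.
\item[(b)] If $t>\sqrt C$, the same holds, and the direction is common to all curves.
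\end{itemize}
\end{lemma}

\begin{proof}
Let $t=t_3$. If $t=0$, then $a_1=-a_2$, so side $3$ of every copy is active. A curve entering the strip between two consecutive lines passes to a second triangle of the strip and leaves through side $3$ of that triangle. This side lies on the opposite boundary of the strip.

If $t>\sqrt C$, then $a_1-a_2$ has negative square by~\eqref{norm}, so it has constant sign on $\HH^2$. Every crossed side belongs to a copy that is a translate of $\Delta$, with seed $g\Sigma$. Hence the positive label of an active side $3$ is always at the same end of the vector $(p,q)$. This determines the direction of crossing.
\end{proof}

\begin{cor}
\label{itinerary}
Let a side of an admissible triangle have direction $(p,q)$ with $q>0$, and weight $t$. Let $(k_j)$ be the itinerary of a non-singular point.
\begin{itemize}
\item[(a)] If $t=0$, then either $k_{j+q}\le k_j+p$ for all $j$, or $k_{j+q}\ge k_j+p$ for all $j$.
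\item[(b)] If $t>\sqrt C$, $p>q$ and $\cosh R\,\sin(\pi/n)<1$, then all curves of this triangle cross the lines $\phi\in\Z$ in the direction of decreasing $\phi$, and $k_{j+q}\le k_j+p$ for all $j$.
\end{itemize}
\end{cor}

\begin{proof}
Every itinerary is a pointwise limit of itineraries of generic points, so we may assume the point is generic. Let $\gamma$ be its curve for $\Delta_P$, and let $\gamma'$ be the corresponding curve for the admissible triangle.

By Proposition~\ref{billiard}, $\gamma$ crosses each open segment $(k_j-1,k_j)\times\{j\}$ once, in order of increasing $j$. In the universal cover of $\R^2\setminus\Z^2$, the segments met by a lift of $\gamma$ are disjoint separating arcs. By Proposition~\ref{flip}, $\gamma'$ is obtained from $\gamma$ by a homotopy in $\R^2\setminus\Z^2$ with bounded tracks. Hence $\gamma'$ also visits these segments in this order.

Suppose that $\gamma'$ crosses the lines $\phi\in\Z$ only in the direction of increasing $\phi$. On segment $j$ we have $\phi>q(k_j-1)-pj$. The right-hand side is an integer, so the inequality persists along $\gamma'$. On segment $j+q$ we have $\phi<qk_{j+q}-p(j+q)$. Hence $k_{j+q}\ge k_j+p$. In the same way, the other direction gives $k_{j+q}\le k_j+p$. Now~(a) follows from Lemma~\ref{monotone}(a).

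In~(b), the mirrors of $s_2$ and $s_3$ for $\Delta_P$ meet at a point of $D_0$ fixed by $r^{-1}h_0$. Nearby points have itinerary $k_j=j$, along which $\phi\to-\infty$. By Lemma~\ref{monotone}(b), this fixes the direction for all curves.
\end{proof}

\section{Polygons with non-periodic orbits}
\label{s-nec}

In this section we assume that the non-periodic points of $T$ have zero area. By Propositions~\ref{flip} and~\ref{billiard}, all admissible triangles are then periodic.

\subsection{Reduction to four polygons}
The weights~\eqref{initial} satisfy $0<t_1<\sqrt C$. By Lemma~\ref{weights} we get $t_1=2\cos\theta$ with $\theta\in\pi\Q$, and $0<\theta<\pi/2-\pi/n$ because $R>0$.

Keep the side of direction $(1,1)$ and mutate the other two alternately, starting with the vertical one. We obtain triangles with sides of directions $(1,1)$, $(j-1,j-2)$, $(j,j-1)$. The weight $y_j$ of the last side satisfies $y_0=0$, $y_1=t_2$ and $y_{j+1}=t_1y_j-y_{j-1}$. Thus
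\begin{equation}
\label{y}
y_j=2\cos\frac\pi n\cdot\frac{\sin j\theta}{\sin\theta},
\end{equation}
and these triangles are admissible for $1\le j\le\pi/\theta$.

We need the following classification. A corrected version of its table appears in~\cite{CL}.

\begin{theorem}[\cite{My}, Theorem 4]
\label{myerson}
Let $\alpha,\beta,\beta',\delta\in(0,1/2]$ be rational, with $\beta$ and $\beta'$ strictly between $\alpha$ and $\delta>\alpha$. If $\sin\pi\alpha\,\sin\pi\delta=\sin\pi\beta\,\sin\pi\beta'$, then either the pairs $\{\alpha,\delta\}$ and $\{\beta,\beta'\}$ are, in some order,
$$
\{1/6,\ \sigma\}\quad\text{and}\quad\{\sigma/2,\ (1-\sigma)/2\},\qquad 0<\sigma\le1/2,
$$
or the solution appears in Table~\ref{sporadic}, up to exchanging $\beta$ and $\beta'$.
\end{theorem}

\begin{table}[!h]
\caption{Sporadic solutions $(\alpha;\beta,\beta';\delta)$}
\label{sporadic}
\renewcommand{\arraystretch}{1.4}
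\begin{tabular}{|c|c|c|}
\hline
$(\frac1{21};\frac1{14},\frac3{14};\frac8{21})$&$(\frac1{14};\frac2{21},\frac5{21};\frac5{14})$&$(\frac4{21};\frac3{14},\frac5{14};\frac{10}{21})$\\
$(\frac1{20};\frac1{15},\frac4{15};\frac9{20})$&$(\frac2{15};\frac3{20},\frac7{20};\frac7{15})$&$(\frac1{30};\frac1{15},\frac2{15};\frac3{10})$\\
$(\frac1{15};\frac1{10},\frac7{30};\frac7{15})$&$(\frac1{10};\frac2{15},\frac4{15};\frac{13}{30})$&$(\frac4{15};\frac3{10},\frac{11}{30};\frac7{15})$\\
$(\frac1{30};\frac1{10},\frac1{10};\frac{11}{30})$&$(\frac7{30};\frac3{10},\frac3{10};\frac{13}{30})$&$(\frac1{15};\frac1{10},\frac16;\frac4{15})$\\
$(\frac2{15};\frac16,\frac3{10};\frac7{15})$&$(\frac1{12};\frac1{10},\frac3{10};\frac5{12})$&$(\frac1{10};\frac16,\frac16;\frac3{10})$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}
\label{four}
Either $\pi/\theta$ is an integer, or $\theta=2\pi/n$ with $n\ge7$ odd, or $(n,\theta)$ is one of
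$$
(12,5\pi/24),\qquad(18,5\pi/18),\qquad(30,7\pi/30),\qquad(30,11\pi/30).
$$
\end{lemma}

\begin{proof}
Suppose that $\pi/\theta\notin\Z$. Put
$$
\beta=\theta/\pi,\qquad N=\lfloor1/\beta\rfloor,\qquad \alpha=1-N\beta,\qquad\delta=1/2-1/n,
$$
so that $0<\alpha<\beta<\delta$. The admissible weight $y_N=2\sin\pi\delta\,\sin\pi\alpha/\sin\pi\beta$ lies strictly between $2\sin\pi\alpha$ and $2\sin\pi\delta$. By Lemma~\ref{weights}(a), it equals $2\sin\pi\beta'$ for a rational $\beta'\in(\alpha,\delta)$. So Theorem~\ref{myerson} applies.

If $(\alpha,\delta)=(\sigma/2,(1-\sigma)/2)$, then $\sigma=2/n$. As $1/\beta\notin\Z$, we have $\beta\ne1/6$. Hence $\beta=2/n$ with $n$ odd, and $\beta<\delta$ gives $n\ge7$.

If $\{\alpha,\delta\}=\{1/6,\sigma\}$, then $\alpha<\sigma/2$ forces $\alpha=1/6$ and $\delta=\sigma>1/3$. So $\beta=5/(6N)$ lies in $(1/6,1/3)$, and $N$ is $3$ or $4$. For $N=4$ we get $\beta=5/24=\sigma/2$ and $n=12$. For $N=3$ we get $\beta=5/18=(1-\sigma)/2$ and $n=18$.

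In Table~\ref{sporadic}, the number $1-\alpha$ is an integer multiple of one of the two middle entries only when $(\alpha,\beta)$ is $(1/15,7/30)$ or $(4/15,11/30)$. In both cases $\delta=7/15$, so $n=30$.
\end{proof}

\subsection{The four remaining polygons}
We will use the fact that for $\varphi\in\pi\Q$ all Galois conjugates of $2\cos\varphi$ lie in $[-2,2]$.

\begin{lemma}
\label{thirty}
The pair $(n,\theta)$ is neither $(30,7\pi/30)$ nor $(30,11\pi/30)$.
\end{lemma}

\begin{proof}
For $\theta=7\pi/30$ we have $y_3\approx2.405$ and $\sqrt C\approx2.483$. This contradicts Lemma~\ref{weights}(b).

For $\theta=11\pi/30$ the triangle $\mu_3\Delta_P$ has weights $t_1\approx0.813$, $t_2\approx1.989$ and $y_2=t_1t_2=2\cos(\pi/5)$. Keep the last side and mutate the other two alternately. The weights $z_0=t_1$, $z_1=t_2$, $z_{j+1}=y_2z_j-z_{j-1}$ satisfy
$$
z_2\approx2.405,\qquad z_3\approx1.902,\qquad z_4=t_2-y_2t_1\approx0.673 .
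$$
So $z_4$ is an admissible weight in $(0,2)$. The Galois automorphism $e^{\pi i/30}\mapsto e^{11\pi i/30}$ exchanges $t_1$ and $t_2$. It therefore takes $z_4$ to $-z_2<-2$, contradicting Lemma~\ref{weights}(a).
\end{proof}

For the other two polygons we construct a rotation that does not come from a single weight.

\begin{lemma}
\label{twelve}
The pair $(n,\theta)$ is neither $(12,5\pi/24)$ nor $(18,5\pi/18)$.
\end{lemma}

\begin{proof}
Here $N\theta=5\pi/6$, with $N=4$ and $N=3$ respectively. Put $t=2\cos\theta$ and $b=2\sin(\theta+\pi/6)$. In both cases $\cos(\pi/n)=\sin2\theta$, so~\eqref{y} gives $y_N=t$ and $y_{N-1}=tb$. Thus there is an admissible triangle whose weights, after renumbering, are $(t,t,tb)$. We work with its seed.

Use the coordinates $u_k=e_k(x)$ on $V$. Then
$$
s_1(u)=(-u_1,\ u_2-tbu_1,\ u_3-tu_1),\qquad s_3(u)=(u_1-tu_3,\ u_2-tu_3,\ -u_3),
$$
$$
\tfrac2t(a_1,a_2,a_3)=(u_2+bu_3-u_1,\ \ u_1+bu_3-u_2,\ \ u_1+u_2-bu_3).
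$$
Let $w_0=(b,t-b,1)$, $w_1=s_1w_0$, $w_2=s_3w_1$ and $w_3=s_1w_2$. Table~\ref{signs} shows that the active sides at $w_0,\dots,w_{N-1}$ are $1$ and $3$.

\begin{table}[!h]
\caption{Values of $\frac2t(a_1,a_2,a_3)$, rounded}
\label{signs}
\begin{tabular}{|c|c|c|}
\hline
&$\theta=5\pi/24$&$\theta=5\pi/18$\\
\hline
$w_0$&$(-0.26,\ 3.96,\ -0.26)$&$(-0.68,\ 4.62,\ -0.68)$\\
$w_1$&$(-7.40,\ 0.26,\ -3.96)$&$(-6.72,\ 0.68,\ -4.62)$\\
$w_2$&$(-0.26,\ 7.40,\ -4.97)$&$(-0.68,\ 6.72,\ -6.72)$\\
$w_3$&$(-4.97,\ 4.97,\ -7.40)$&\\
\hline
\end{tabular}
\end{table}

Put $c_j=2\sin(\pi/6+j\theta)$. The coordinates $(u_1,u_3)$ of $w_0,\dots,w_3$ are
$$
(c_1,c_0),\qquad(-c_1,-c_2),\qquad(c_3,c_2),\qquad(-c_3,-c_4).
$$
As $c_N=0$, the vector $w_{N-1}$ is fixed by the next reflection in the sequence $s_1,s_3,s_1,\dots$. So, crossing the active sides $1,3,1,\dots$, we reach $w_{N-1}$ and then retrace the same vectors back to $w_0$. The composition of these $2N-1$ reflections is a reflection $s\in\la s_1,s_3\ra$ fixing $w_0$.

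Next we cross side $3$. The vector $s_3w_0=-(t-b,b,1)$ differs from $w_0$ by a sign and by the symmetry of the seed exchanging the indices $1$ and $2$. So we now cross sides $2,3,2,\dots$, return to $s_3w_0$, and cross side $3$ back to $w_0$. This second loop gives a reflection $s'\in\la s_2,s_3\ra$ fixing $w_0$.

The vectors $e\in\mathrm{span}(e_1,e_3)$ and $e'\in\mathrm{span}(e_2,e_3)$ of square $2$ defining $s$ and $s'$ are orthogonal to $w_0$. Using $1+b(b-t)=4\sin^2\theta$, we find, up to signs,
$$
e=\frac{e_1-be_3}{2\sin\theta},\qquad e'=\frac{e_2+(b-t)e_3}{2\sin\theta},
$$
$$
\la e,e'\ra=\frac{(b-t)(t-2b)}{4\sin^2\theta}=\frac{\cot(\pi/6)\cot\theta-3}{2}.
$$
This number is approximately $-0.371$ in the first case and $-0.773$ in the second. Hence the mirrors of $s$ and $s'$ meet in $\HH^2$, at a multiple of $w_0$, and $s's$ is a rotation about this point.

For $l$ coprime to $6$, the number $(\cot(l\pi/6)\cot l\theta-3)/2$ is a Galois conjugate of $\la e,e'\ra$. Taking $l=5$ in the first case and $l=7$ in the second gives approximately $-8.08$ and $-6.41$. So the rotation $s's$ has infinite order. All points of a small disc about its center cross the same sides as $w_0$. Their trajectories are not periodic, a contradiction.
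\end{proof}

\section{Classification of regular polygons with periodic orbits}
\label{s-suf}

An orbit of $T$ is contained in an orbit of $\Gamma$. So, when $\Gamma$ is discrete, every bounded orbit is periodic.

\subsection{Tiles}
The following argument is that of~\cite{DT,DFM}. We include it to cover all pairs $(n,m)$ at once.

\begin{lemma}
\label{tiles}
If $\theta=\pi/m$, then all non-singular orbits are periodic.
\end{lemma}

\begin{proof}
Here $\Gamma$ is the $(2,n,m)$ triangle reflection group. The $\Gamma$-images of the side lines of $P$ cut $\HH^2$ into a quasi-regular tiling, and $P$ is a tile. Count the lines of this family that separate $x\in D_k$ from the interior of $P$. They are the lines separating $x$ from $v_k$, and exactly one of the two lines through $v_k$. The same holds for $Tx=h_kx$, and $h_k$ preserves the family. So the count is constant along the orbit, and the orbit is bounded.
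\end{proof}

\subsection{The map at infinity}
The map $T$ extends continuously to a piecewise M\"obius homeomorphism $f$ of $\partial\HH^2$, see~\cite{DT}. It takes the backward end of a support line having $P$ on its left to the forward end. Using the angle at $O$, identify $\partial\HH^2$ with $\R/n\Z$ so that the backward end of the line $v_kv_{k+1}$ is $k$. Lift $f$ to $\R$ so that $\xi<f(\xi)<\xi+n$. Then $f(\xi+1)=f(\xi)+1$. Let $\rho=\lim f^j(\xi)/j$.

For a non-singular orbit $(x_j)$ with itinerary $(k_j)$, let $\xi_j\in(k_j-1,k_j)$ be the backward end of the line $x_jx_{j+1}$. The next support line crosses this one at $x_{j+1}$ on its way to $P$, so it starts on the outer side. Hence
\begin{equation}
\label{lag}
\xi_j<\xi_{j+1}<f(\xi_j).
\end{equation}
In particular, $\limsup_{j\to+\infty}k_j/j\le\rho$.

\begin{lemma}
\label{bounded}
Suppose that $\rho$ is irrational, and that admissible triangles have sides of weight $0$ in directions $(p_l,q_l)$ with $q_l\to+\infty$ and $0<q_l\rho-p_l\to0$. Then all non-singular orbits are bounded.
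\end{lemma}

\begin{proof}
Fix an orbit. We first show that $k_{j+q_l}\le k_j+p_l$ holds for some $l$ and all $j$. Suppose not. By Corollary~\ref{itinerary}(a), we then have $k_{j+q_l}\ge k_j+p_l$ for all $j$ and $l$.

The function $\log f'$ has bounded variation on $\R/\Z$. So, by Denjoy's theorem for piecewise smooth maps~\cite[Chapter~VI]{H}, there is an increasing homeomorphism $\chi$ of $\R$ with
$$
\chi(0)=0,\qquad\chi(\xi+1)=\chi(\xi)+1,\qquad\chi(f(\xi))=\chi(\xi)+\rho .
$$
By~\eqref{lag}, the sequence $\eta_j=\chi(\xi_j)-j\rho$ is strictly decreasing. Since $\lfloor\chi(\xi_j)\rfloor=k_j-1$, our assumption gives $\chi(\xi_{j+q_l})>\lfloor\chi(\xi_j)\rfloor+p_l$. In other words,
$$
\eta_j-\eta_{j+q_l}<\{\chi(\xi_j)\}+(q_l\rho-p_l),
$$
where braces denote the fractional part. Letting $l\to\infty$, we get $\eta_j-\inf\eta\le\{\chi(\xi_j)\}$ for all $j$.

Hence $\eta$ is bounded, and it converges as $j\to-\infty$. As $\rho$ is irrational, the numbers $\chi(\xi_j)=j\rho+\eta_j$ with $j\le0$ are dense modulo $1$. But their fractional parts are at least $\eta_0-\eta_1>0$. This contradiction proves the claim.

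So $k_{j+q}\le k_j+p$ for all $j$, for some $(p,q)$ with $p/q<\rho$. It follows that $\xi_{j+Lq}\le\xi_j+Lp+1$ for all $j$ and all $L\ge1$. If the orbit accumulated at a point $\xi\in\partial\HH^2$, then in the limit we would have $f^{Lq}(\xi)\le\xi+Lp+1$ for all $L$. This would give $\rho\le p/q$. So the orbit is bounded.
\end{proof}

\subsection{The exceptional polygons}

\begin{prop}
\label{exceptional}
If $\theta=2\pi/n$ with $n\ge7$ odd, then all non-singular orbits are periodic.
\end{prop}

\begin{proof}
The mirrors of $\Delta_P$ bound a triangle with angles $\pi/2$, $\pi/n$, $2\pi/n$. Bisect the last angle, and drop a perpendicular from the foot of the bisector to the hypotenuse. This cuts the triangle into three mirror copies of a triangle with angles $\pi/2$, $\pi/3$, $\pi/n$. So $\Gamma$ is discrete, and it is enough to check the assumptions of Lemma~\ref{bounded}. Write $n=2d+3$ with $d\ge2$.

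\medskip\noindent
{\bf Step 1: two symmetries.} In this step we remember only the directions and weights of the sides of a triangle. Mutations of these data commute with $GL_2(\Z)$. So, if an element of $GL_2(\Z)$ takes one admissible triangle to an admissible triangle with the same weights, it does so for all of them. Call such an element a {\em symmetry}.

Keep the side $(1,0)$ of $\Delta_P$ and mutate the other two alternately. The direction $(j,1)$ gets the weight $t_1\sin(j\pi/n)/\sin(\pi/n)$, which is non-negative for $0\le j\le n$. Hence $I(p,q)=(nq-p,q)$ is a symmetry.

Formula~\eqref{y} now reads $y_j=\sin(2j\pi/n)/\sin(\pi/n)$, so $y_{d+1}=1$ and $y_d=1+t_1$. Thus there is an admissible triangle with sides
$$
(1,1),\qquad c=(d+1,d),\qquad g=(d,d-1)
$$
of weights $t_1$, $1$, $1+t_1$. Mutating its first side gives the direction $c'=c+g$, of weight $1\cdot(1+t_1)-t_1=1$. Hence the linear map $J$ exchanging $c$ and $c'$ is a symmetry.

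Since $C=t_1^2+t_2^2=t_1^2+t_1+2$, we have $(1+t_1)^2-C=t_1-1>0$. So the weight of $g$ exceeds $\sqrt C$.

\medskip\noindent
{\bf Step 2: the product $JI$ is hyperbolic.} Consider the quadratic form
$$
Q(p,q)=(p-q)\bigl(p-(n-1)q\bigr)+\frac{6d+5}{3d-1}\,q^2 .
$$
It is invariant under $I$. Substitution gives $Q(c)=Q(c')$, so it is also invariant under $J$. Moreover,
$$
Q(1,1)>0,\qquad Q(g)=-\frac{(2d-3)(d+1)}{3d-1}<0 .
$$
Hence $Q=(p-\rho_*q)(p-\rho^*q)$ with $1<\rho_*<d/(d-1)<\rho^*$.

The symmetry $M=JI$ has determinant $1$. It differs from $\pm\mathrm{id}$, because $I$ preserves the direction $(1,0)$ while $J$ preserves only the directions $g$ and $c+c'$. As $M$ preserves an indefinite form, it is hyperbolic. Its eigendirections have the slopes $p/q=\rho_*$ and $p/q=\rho^*$, which are therefore irrational. Replacing $M$ by its inverse if necessary, we may assume that $\rho_*$ is attracting. Below, the signs of lattice vectors are chosen so that $q>0$, and $l$ is large.

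\medskip\noindent
{\bf Step 3: $\rho=\rho_*$.} The direction $(p,q)=\pm M^lg$ has weight greater than $\sqrt C$, and $p>q$. By Corollary~\ref{itinerary}(b), all itineraries satisfy $k_{j+q}\le k_j+p$. Letting the initial point tend to infinity, as at the end of the proof of Lemma~\ref{bounded}, we get $\rho\le p/q$. Hence $\rho\le\rho_*$.

The direction $(p,q)=\pm M^lc$ has weight $1$, and $1<p/q<d/(d-1)$. By Lemma~\ref{weights}(a) and Proposition~\ref{flip}, some curve of $\Delta_P$ runs at bounded distance from a line of this direction. By Corollary~\ref{itinerary}(b) applied to $g$, the function $(d-1)k-dj$ is bounded above in the forward direction of the curve. So the curve is oriented along $+(p,q)$, that is, from left to right. By Proposition~\ref{billiard}(a), there is an itinerary with $k_j/j\to p/q$, and~\eqref{lag} gives $p/q\le\rho$. Hence $\rho_*\le\rho$.

\medskip\noindent
{\bf Step 4: zero weights.} The directions $(p_l,q_l)=\pm M^l(0,1)$ have weight $0$, and
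$$
(q_l\rho-p_l)(q_l\rho^*-p_l)=Q(0,1)>0 .
$$
The second factor tends to $+\infty$. So $0<q_l\rho-p_l\to0$, and Lemma~\ref{bounded} applies.
\end{proof}

\begin{remark}
The proof also computes the rotation number $\rho/n$ of the map at infinity. For the exceptional heptagon it is $(35-\sqrt{285})/70$.
\end{remark}

\subsection{The classification}

\begin{theorem}
\label{main}
Let $P\subset\HH^2$ be a regular $n$-gon of circumradius $R$. The following are equivalent:
\begin{itemize}
\item[(1)] every non-singular outer billiard orbit about $P$ is periodic;
\item[(2)] the non-periodic points form a set of zero area;
\item[(3)] $\cosh R\,\sin(\pi/n)=\cos\theta$, where either
\begin{itemize}
\item[(a)] $\theta=\pi/m$ for an integer $m\ge3$ with $1/m+1/n<1/2$, or
\item[(b)] $\theta=2\pi/n$, and $n\ge7$ is odd.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
The singular points lie on countably many lines, so (1) implies~(2). Lemmas~\ref{four}, \ref{thirty} and~\ref{twelve} show that (2) implies~(3). Lemma~\ref{tiles} and Proposition~\ref{exceptional} show that (3) implies~(1).
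\end{proof}

\begin{cor}
\label{discrete}
All non-singular orbits about a regular polygon in $\HH^2$ are periodic if and only if the $\pi$-rotations about its vertices generate a discrete cocompact group.
\end{cor}

\begin{proof}
The group $\Gamma$ is generated by $h_0$ and the symmetries of $P$, so the $h_k$ generate a subgroup of finite index in $\Gamma$. If $t_1\ge2$, then $\Gamma$ is a discrete reflection group with a non-compact chamber. Otherwise $\Gamma$ is generated by the reflections in the sides of a compact triangle with angles $\pi/2$, $\pi/n$, $\theta$. By Knapp's classification~\cite{K}, such a group is discrete exactly when $\pi/\theta$ is an integer or $\theta=2\pi/n$. This is condition~(3) of Theorem~\ref{main}.
\end{proof}

\end{document}
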